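# Arbitrarily many coexisting coherence resonances in the Hodgkin-Huxley model in the high-input regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that a silent Hodgkin-Huxley neuron driven by many random trains of post-synaptic potentials has two coexisting coherence resonances. We prove that, for the unmodified equations and sufficiently small kicks, the number of coexisting resonances has no upper bound. We first obtain the exact high-input limit of the correlation time of the nonlinear model. For uniformly distributed input intervals, the number of its maxima as a function of the noise grows at least logarithmically as the afferent rate decreases. At a mean current of 5.67 μA/cm² there are at least four maxima for every rate up to 4 Hz. For bimodal intervals, any number of maxima with any prescribed contrast occurs at every silent current and every afferent rate. For a firing neuron, the number of optimal noise levels for spike timing grows at least linearly with the integer ratio of firing rate to afferent rate.

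## I. Introduction

An excitable system can respond most regularly at a nonzero noise level. This effect, coherence resonance (CR) [1], occurs in many neuronal models, including that of Hodgkin and Huxley (HH) [2,3]. Luccioli, Kreuz and Torcini [4] simulated the HH neuron under many excitatory and inhibitory kick trains. In the silent regime they found two maxima of the correlation time, one due to subthreshold oscillations and one due to spikes.

Related findings include two peaks in a neuron with delayed feedback [5] and a CR associated with a second threshold [6]. Several peaks have been seen numerically in coupled or bursting models [7]. The terms double and multiple CR are also used for optima in another parameter, such as input correlation or delay [8]. For periodically forced systems, Vilar and Rubí showed that stochastic resonance can occur at many noise levels [9]. We know of no corresponding result for CR in a single HH neuron, and of no proof that this neuron has even two resonances.

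Our aim is to prove that it can have any number. We use the equations, the type of input and the correlation time of Ref. [4], and we vary the noise through the jitter of the input intervals, as proposed there. A superposition of non-Poissonian trains is known to retain the colored spectrum of a single train [10]. We show that its interplay with the ringing of the membrane creates a whole sequence of resonances.

Section II introduces the model and the indicators. The silent regime is treated in Sec. III, and the bistable and firing regimes in Sec. IV. Section V summarizes the results and their limits. No simulations are used: all numbers come from evaluating explicit formulas.

## II. Models and Tools

### A. The neuron and its input

We measure time in ms and voltage in mV, with capacitance 1 μF/cm². The model is

$$\dot V=-I_{\rm ion}+I(t),\qquad \dot X=\alpha_X(1-X)-\beta_XX\quad(X=m,n,h),$$

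$$I_{\rm ion}=120m^3h(V-50)+36n^4(V+77)+0.3(V+54.4),$$

with the following rates.

| $X$ | $\alpha_X$ | $\beta_X$ |
|---|---|---|
| $m$ | $0.1(V+40)/(1-e^{-(V+40)/10})$ | $4e^{-(V+65)/18}$ |
| $n$ | $0.01(V+55)/(1-e^{-(V+55)/10})$ | $0.125e^{-(V+65)/80}$ |
| $h$ | $0.07e^{-(V+65)/20}$ | $1/(1+e^{-(V+35)/10})$ |

The input consists of $N=N_e+N_i$ independent stationary renewal trains of rate $\nu_0=1/T$. Each excitatory or inhibitory event changes $V$ by $+\Delta V$ or $-\Delta V$. We keep the $N$ trains separate, since pooling them into two renewal trains would change a non-Poissonian input.

The intervals are $T(1+\varepsilon\xi)$, where $\xi$ has a symmetric bounded density and $0<\varepsilon\sup|\xi|<1$. The uniform law of Ref. [4] has $\xi$ uniform on $[-1,1]$. The mean current and the noise level are

$$\bar I=\Delta V\nu_0(N_e-N_i),\qquad \sigma=\varepsilon\sqrt{N\langle\xi^2\rangle}.$$

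Along each resonance curve only $\varepsilon$ varies.

With $\mathbf x=(V,m,n,h)$ and $\mathbf e=(1,0,0,0)$, the dynamics is exactly

$$d\mathbf x=f(\mathbf x)\,dt+\eta\,\mathbf e\,dB,\qquad \eta=\Delta V\sqrt N. \tag{1}$$

Here $f$ is the HH field at constant current $\bar I$, and $\sqrt N B$ is the centered net count of kicks. The spectrum of $\dot B$ is $\nu_0S$, given by the renewal formula [10]

$$S=\frac{1-\phi^2}{|1-\phi e^{i\theta}|^2},\qquad \phi=\langle\cos\varepsilon\xi\theta\rangle,\qquad\theta=\omega T. \tag{2}$$

By the *high-input limit* we mean $\eta\to0$ at fixed $\bar I$ and fixed interval law. An example is $N\to\infty$ at a fixed ratio $N_i/N_e<1$, where $\Delta V\propto1/N$.

As in Ref. [4], the silent regime is defined by the following property.

**(S)** The rest state $\mathbf x_*$ is linearly stable and attracts every noiseless trajectory.

Numerically, this regime lies below $I_{SN}\simeq6.27$ μA/cm² [4,11]. We also give a version of the results that does not need global attraction.

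Let $J$ be the Jacobian at rest. The linearized voltage has transfer function $1/Y$, where

$$Y(\lambda)=\lambda+\partial_VI_{\rm ion}+\sum_X\frac{\rho_X\,(\alpha_X/\rho_X)'\,\partial_XI_{\rm ion}}{\lambda+\rho_X},\qquad \rho_X=\alpha_X+\beta_X. \tag{3}$$

The zeros of $Y$ are eigenvalues of $J$.

### B. Dynamical indicators

The correlation time is

$$\tau_c=\int_0^\infty C^2(t)\,dt,\qquad C(t)=\frac{{\rm Cov}[V(0),V(t)]}{{\rm Var}\,V(0)},$$

in the stationary state reached from rest. Its finite-record version $\tau_c^L$ refers to a neuron started at rest at time $-L$, with the integral stopped at $L$.

We say that *$K$ resonances coexist* if there are noise levels $\sigma_0<\sigma_1<\dots<\sigma_{2K}$ such that the coherence at each odd-numbered level strictly exceeds that at both neighbors.

Below, $M$ denotes positive constants that may change from line to line and never depend on $N$ or $\eta$.

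## III. Silent regime

### A. Response of the neuron in the high-input limit

Linearization needs justification here. The integral defining $\tau_c$ extends to infinite lags, and rare large excursions could contribute to it.

**Result 1.** *Under (S), the stationary state exists for small $\eta$, and in the high-input limit*

$$\tau_c\to\tau_\infty(\varepsilon)=\pi\,\frac{\int|Y(i\omega)|^{-4}S^2\,d\omega}{\left(\int|Y(i\omega)|^{-2}S\,d\omega\right)^2}. \tag{4}$$

*If $\mathbf x_*$ is only linearly stable, then $\lim_{L\to\infty}\lim_{\eta\to0}\tau_c^L=\tau_\infty$.*

We prove this in three steps.

#### 1. Estimates on the input

Choose a scalar product and $b>0$ such that $\mathbf v\cdot J\mathbf v\le-2b|\mathbf v|^2$. Choose a ball $U$ around $\mathbf x_*$ on which $\mathbf v\cdot Df\,\mathbf v\le-b|\mathbf v|^2$. Set $\kappa=\min(b/3,0.1)$ and

$$\zeta(t)=\sup_{u\le t}e^{-\kappa(t-u)}|B(t)-B(u)|.$$

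The triangle inequality gives

$$\zeta(t-u)\le2e^{\kappa u}\zeta(t)\qquad(u\ge0). \tag{5}$$

In a unit time window each train has a bounded number of events. On that window the increments of $B$ are therefore a combination of boundedly many empirical processes: those of the first arrival times, the second arrival times, and so on. The Dvoretzky-Kiefer-Wolfowitz inequality [12] says that the supremum of each exceeds $a$ in modulus with probability at most $2e^{-2a^2}$. Moreover, $\zeta(0)$ is at most the sum of the oscillations of $B$ on $[-j-1,-j]$, weighted by $e^{-\kappa j}$. Hence $\zeta$ has Gaussian tails, uniformly in $N$.

Let $\varrho(t)$ be the maximal correlation coefficient between a function of the input before time $0$ and a function of the input after time $t$. For one train, the law of the residual waiting time converges exponentially in total variation, uniformly in its initial value, because the intervals are bounded and have a density [13].

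The maximal correlation is at most twice the square root of this uniform distance. For independent components it equals the largest of the individual maximal correlations, by the Csáki-Fischer theorem. Both facts are in Ref. [14]. Thus, for all $N$,

$$\varrho(t)\le Me^{-t/M}. \tag{6}$$

#### 2. Pathwise linearization

Let $\mathbf x^s$ be the solution started at rest at time $s$, and put $\mathbf z^s(t)=\int_s^te^{J(t-u)}\mathbf e\,dB(u)$. We claim that, for all $s\le t$,

$$|\mathbf x^s(t)-\mathbf x_*-\eta\mathbf z^s(t)|\le M\eta^2\zeta(t)^2. \tag{7}$$

The gates stay in $[0,1]$. The voltage obeys $dV=-g(t)[V-V_{\rm rev}(t)]dt+\eta\,dB$, with $0.3\le g\le156.3$ and $V_{\rm rev}$ bounded. Variation of constants and integration by parts give

$$|\mathbf x^s(t)|\le M(1+\eta\zeta(t)),\qquad|\mathbf z^s(t)|\le M\zeta(t). \tag{8}$$

Next, there is $\delta>0$ such that

$$\eta\zeta(t)\le\delta\quad\Longrightarrow\quad\mathbf x^s(t)\in U\ \text{ and }\ \mathbf x_*+\eta\mathbf z^s(t)\in U. \tag{9}$$

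The second inclusion follows from (8). For the first, note that (8) confines $\mathbf x^s$ to a fixed compact set whenever $\eta\zeta\le1$. By (S), the noiseless flow carries this set into the ball of half the radius of $U$ in some time $\ell$.

If $\eta\zeta(t)$ is small, then $\eta\zeta(t-\ell)\le1$ by (5), and the oscillation of $\eta B$ on $[t-\ell,t]$ is small. Gronwall's inequality for $\mathbf x-\eta\mathbf eB$ then gives (9). If $s>t-\ell$, compare instead with the constant solution $\mathbf x_*$.

When $2\eta\zeta(t)>\delta$, the claim (7) follows from (8). Otherwise define $u_0\ge0$ by $2e^{\kappa u_0}\eta\zeta(t)=\delta$. By (5) and (9), the remainder $\mathbf w=\mathbf x^s-\mathbf x_*-\eta\mathbf z^s$ satisfies

$$\frac{d|\mathbf w|}{du}\le-b|\mathbf w|+M\eta^2\zeta(u)^2\qquad\text{on }[\max(s,t-u_0),t].$$

At the left endpoint $\mathbf w$ is bounded, and it vanishes if that endpoint is $s$. Therefore

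$$|\mathbf w(t)|\le Me^{-bu_0}+M\eta^2\zeta(t)^2\int_0^\infty e^{-(b-2\kappa)u}du.$$

Since $e^{-bu_0}\le(2\eta\zeta(t)/\delta)^2$, this proves (7). In particular, $\mathbf x^s(t)-\mathbf x_*$ is $O(\eta)$ in every $L^p$.

#### 3. Loss of memory

Two solutions started at rest at different times receive the same kicks once both are running. By (9), their distance contracts at rate $b$ when $\eta\zeta\le\delta$. Otherwise its growth rate is at most $Me^{M\eta\zeta}$, by (8) and the form of the HH rates. In both cases the rate is at most $-b+\chi$, where

$$\chi(t)=M\left(e^{M\eta\zeta(t)}-1\right).$$

The process $\chi$ is stationary with mean $O(\eta)$. Restricting the supremum in $\zeta(t)$ to $u\ge t/2$ changes $\chi(t)$ by an amount exponentially small in $t$ in $L^2$. By (6), the covariance of $\chi$ therefore decays exponentially.

For small $\eta$, Chebyshev's inequality now shows that $\int_s^t\chi\le b(t-s)/2$, except with probability $M/(t-s)$. On the exceptional event we use the $L^8$ bound and Hölder's inequality. For $s'\le s\le t$ this gives

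$$\|\mathbf x^s(t)-\mathbf x^{s'}(t)\|_{8/7}\le M\eta(1+t-s)^{-3/4}. \tag{10}$$

Hence $\mathbf x^s$ converges as $s\to-\infty$ to a stationary solution, which also satisfies (7).

In ${\rm Cov}[V(0),V(t)]$, replace $V(t)$ by the voltage of $\mathbf x^{t/2}(t)$. Equation (10) bounds the error and (6) bounds the remaining covariance, so

$$|{\rm Cov}[V(0),V(t)]|\le M\eta^2(1+t)^{-3/4}.$$

This bound is square integrable. By (7), the covariance divided by $\eta^2$ converges at each lag to that of the linear system, whose spectrum is $\nu_0S/|Y|^2$. Dominated convergence and Parseval's identity give (4).

For $\tau_c^L$ only times $t-s\le2L$ occur. Then (9), and hence (7), holds without global attraction. The linear covariances converge exponentially as $L\to\infty$, which completes the proof. ∎

Coexistence of $K$ resonances involves finitely many strict inequalities. **If it holds for $\tau_\infty$, it therefore holds for the nonlinear neuron for all sufficiently small $\eta$.** This applies to $\tau_c$ under (S), and to $\tau_c^L$ with large $L$ under linear stability alone.

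### B. Coexisting coherence resonances

#### 1. Resonances due to subthreshold oscillations

We first take uniform intervals and assume that the slowest relaxation is oscillatory.

**(F)** $Y$ has four simple zeros: $\lambda_{1,2}=-\gamma\pm i\Omega$ with $\gamma,\Omega>0$, and real $\lambda_3,\lambda_4<-\gamma$.

Let $T_l=2\pi/\Omega$ be the period of the subthreshold oscillations.

**Result 2.**

*(a) Under (F), for all sufficiently small $\nu_0$, the number of coexisting resonances is at least*

$$\frac{\ln(\gamma/\nu_0)}{\gamma T_l}.$$

*(b) Condition (F) holds at the rest potential $V_*=-61.4$ mV, where $\bar I\simeq5.67$ μA/cm² and $\gamma T_l\simeq0.98$. At this current, at least four resonances coexist for every $\nu_0\le4$ Hz.*

We begin with an exact identity. For white input, the normalized linear autocorrelation is

$$c(t)=\sum_ja_je^{\lambda_j|t|},\qquad a_j\propto\frac1{Y'(\lambda_j)Y(-\lambda_j)},\qquad\sum_ja_j=1.$$

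Its correlation time is $\tau_0=-\sum_{j,l}a_ja_l/(\lambda_j+\lambda_l)$. Define

$$\psi=c*c-2\tau_0c,\qquad\Psi(r)=\int_r^\infty\psi(t)\,dt.$$

Convolving the exponentials gives $\psi(t)=\sum_j(a_j^2t+b_j)e^{\lambda_jt}$ for $t\ge0$, with

$$b_j=a_j\Big(-\frac{a_j}{\lambda_j}-2\tau_0+4\sum_{l\ne j}\frac{a_l\lambda_l}{\lambda_j^2-\lambda_l^2}\Big).$$

Write $-a_1^2/\lambda_1=Ae^{i\varphi}$, where $A>0$. Then

$$\Psi(r)=2Are^{-\gamma r}\cos(\Omega r+\varphi)+O(e^{-\gamma r}). \tag{11}$$

Let $u(t)$ be the renewal density and put $k(t)=u(|t|)-\nu_0$, so that its Fourier transform is $\hat k=S-1$. The voltage covariance is proportional to $c+c*k$. With $y=\int ck$ and $Q=\int(c*k)^2$, expanding the square gives

$$(1+y)^2(\tau_\infty-\tau_0)=\int\psi k+\frac Q2-\tau_0y^2.$$

The intervals are uniform on $[r,r']$ with density $\mu/2$, where

$$r=(1-\varepsilon)T,\qquad r'=(1+\varepsilon)T,\qquad\mu=\nu_0/\varepsilon.$$

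Thus $r$ is the dead time of an afferent train. The renewal equation gives

$$\int_0^\infty e^{\lambda t}u\,dt=\Phi+\frac{\Phi^2}{1-\Phi},\qquad\Phi(\lambda)=\frac{\mu(e^{\lambda r'}-e^{\lambda r})}{2\lambda}.$$

We obtain the identity

$$(1+y)^2(\tau_\infty-\tau_0)=\mu\Psi(r)-2\nu_0\Psi(0)+\frac Q2-\tau_0y^2+\mathcal R, \tag{12}$$

in which

$$\mathcal R=-\mu\Psi(r')+2\sum_j(a_j^2\partial_\lambda+b_j)\frac{\Phi^2}{1-\Phi}\Big|_{\lambda_j},\qquad y=2\sum_j\frac{a_j\Phi(\lambda_j)}{1-\Phi(\lambda_j)}-\nu_0\hat c(0). \tag{13}$$

From now on $4/5\le\varepsilon<1$. Uniformly in this range, $y=O(\nu_0)$ and $\mathcal R=O(\nu_0^2)$.

To control $Q$, we use $\phi=\sin(\varepsilon\theta)/(\varepsilon\theta)$ and

$$S-1=2\,{\rm Re}\frac{\phi e^{i\theta}}{1-\phi e^{i\theta}}=\frac{2\phi(\cos\theta-\phi)}{|1-\phi e^{i\theta}|^2}.$$

For $|\theta|\le\pi$ we have $\phi\ge\max(0,\cos\theta)$, so $0\le S\le1$. For $|\theta|\ge\pi$ we have $|\phi|\le1/4$, so $|S-1|\le8|\phi|/3$. In both cases

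$$|S-1|\le\min(1,\pi\mu/|\omega|). \tag{14}$$

Since $|\hat c(\omega)^2-\hat c(0)^2|\le M\min(1,\omega^2)$, it follows that

$$Q=\nu_0\hat c(0)^2G(\varepsilon)+O(\nu_0^2),\qquad G(\varepsilon)=\frac1{2\pi}\int(S-1)^2d\theta.$$

The function $G$ is Lipschitz. Indeed, the term $4\phi^2\cos^2\theta$ of its integrand contributes exactly $1/\varepsilon$, by Parseval's identity. The rest is smooth for $|\theta|\le\pi$, where the singularity at $0$ is removable. For $|\theta|\ge\pi$ it is of third order in $\phi$, and $\partial_\varepsilon\phi$ is bounded, so its $\varepsilon$-derivative is $O(\theta^{-2})$.

Equation (12) therefore becomes

$$\tau_\infty=\tau_0+\frac{\nu_0}{\varepsilon}\Psi(r)+\nu_0H(\varepsilon)+O(\nu_0^2), \tag{15}$$

where $H$ is Lipschitz and independent of $\nu_0$.

Take the dead times $r_j=(j\pi-\varphi)/\Omega$. Consecutive ones correspond to values of $\varepsilon$ that differ by $\pi\nu_0/\Omega$. For $j$ above a fixed $j_0$ and $r_{j+1}\le T/5$, Eqs. (11) and (15) give

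$$(-1)^j\left[\tau_\infty|_{r_j}-\tau_\infty|_{r_{j+1}}\right]\ge\nu_0\left(Ar_je^{-\gamma r_j}-M\nu_0\right).$$

Put $\Lambda=\ln(\gamma/\nu_0)$. For $1\le\gamma r_j\le\Lambda+\frac12\ln\Lambda$ we have $r_je^{-\gamma r_j}\ge\nu_0\sqrt\Lambda/\gamma^2$. For small $\nu_0$ this range lies below $T/5$, and the right-hand side is positive throughout it.

Each interior even $j$ thus gives a resonance. Their number is $(\Lambda+\frac12\ln\Lambda)/(\gamma T_l)-O(1)$, which proves (a). ∎

The mechanism can be read from (15). Raising the noise shortens the afferent dead time, and the coherence peaks each time the dead time passes through a given phase of the subthreshold oscillation. For a passive membrane, $c=e^{-\gamma|t|}$ gives $\psi=|t|e^{-\gamma|t|}$. Then $\Psi$ is monotonic and this sequence of peaks is absent.

#### 2. Four resonances at explicit rates

We now prove (b). At $V_*=-61.4$ mV the gates are $m=0.08015$, $n=0.37399$ and $h=0.46746$, so $\bar I=5.669$ μA/cm². Equation (3) becomes

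$$Y=\lambda+1.03313-\frac{3.86165}{\lambda+3.56028}+\frac{0.35603}{\lambda+0.19089}+\frac{0.030719}{\lambda+0.12508}.$$

Its zeros and the associated coefficients are as follows.

| $j$ | $\lambda_j$ | $a_j$ | $b_j$ |
|---|---|---|---|
| 1, 2 | $-0.0828\pm0.5328i$ | $0.4899\pm0.0612i$ | $0.059\mp0.362i$ |
| 3 | $-0.1305$ | $-0.0003$ | $0.0018$ |
| 4 | $-4.6132$ | $0.0206$ | $-0.120$ |

Thus (F) holds. Furthermore $\tau_0=2.908$, $\hat c(0)=0.114$, $\Psi(0)=-0.324$, and

$$\left|\Psi(r)-0.904\,re^{-\gamma r}\cos(\Omega r+1.665)\right|\le0.45\,e^{-\gamma r}\qquad(0\le r\le50). \tag{16}$$

Take the nine dead times $r=5.9j-3.2$ ms, for $j=1,\dots,9$. At each one the phase in (16) is within $0.04$ of $j\pi$. Hence $\Psi>1$ for even $j$ and $\Psi<-0.7$ for odd $j$. If $\nu_0\le0.004$ ms⁻¹, all nine points have $\varepsilon\ge4/5$ and $\mu\le0.005$.

At $\lambda_{1,2}$ we have $|\Phi|\le0.93\mu$ and $|\Phi'|\le5\mu$. Including the small contributions of the real zeros, (13) gives $|y|\le2\mu$ and $|\mathcal R|\le11\mu^2$.

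To bound $Q$, split $\hat c$ into $\hat c(0)$ and $\hat c-\hat c(0)$ and use (14):

$$\sqrt Q\le\hat c(0)\sqrt{2\mu}+\pi\beta\mu,$$

$$\beta^2=\int\frac{[\hat c(\omega)-\hat c(0)]^2}{2\pi\omega^2}d\omega=-2\sum_{j,l}\frac{a_ja_l}{\lambda_j\lambda_l(\lambda_j+\lambda_l)}<20.$$

It follows that $0\le Q/2\le0.68\mu$. Equation (12) now reads

$$(1+y)^2(\tau_\infty-\tau_0)=\mu[\Psi(r)+E],\qquad0.39\le E\le1.40.$$

Since $|y|\le0.01$ and $\nu_0\le\mu\le1.25\nu_0$, we conclude that

$$\tau_\infty-\tau_0>1.3\,\nu_0\quad(j\text{ even}),\qquad\tau_\infty-\tau_0<0.9\,\nu_0\quad(j\text{ odd}).$$

These are four resonances. ∎

#### 3. Resonances of arbitrary contrast

The preceding peaks are shallow: at 4 Hz the leading term of (15) modulates $\tau_\infty$ by about 1%. A bimodal jitter removes both this limitation and the restriction to low rates.

Let $\xi=\xi_1+d\,\xi_2$, where $\xi_1=\pm1$ with equal probability, $\xi_2$ is independent and uniform on $[-1,1]$, and $0<d\le1/2$.

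**Result 3.** *Fix any silent current, any $\nu_0$ (for instance the 100 Hz of Ref. [4]), any integer $K$ and any factor $F>1$. For sufficiently small $d$, at least $K$ resonances coexist, and each exceeds both adjacent valleys by a factor larger than $F$.*

Now $\phi=\cos(\varepsilon\theta)\,{\rm sinc}(d\varepsilon\theta)$, where ${\rm sinc}\,x=\sin x/x$, and we take $\varepsilon<1/2$. Since $|Y(i\omega)|^2$ is comparable to $1+\theta^2$, Eq. (4) shows that $\tau_\infty$ is comparable to $P_2/P_1^2$, where

$$P_j=\int\frac{S^j}{(1+\theta^2)^j}\,d\theta.$$

*The denominator.* All intervals are at least $T/4$. In units $T=1$, the input covariance on $|t|<1/4$ is therefore a unit delta function minus $1$. Integrating it against $(1-4|t|)_+\cos\theta_0t$ gives

$$\frac1{2\pi}\int S(\theta)W(\theta-\theta_0)\,d\theta=1-W(\theta_0)\in[\tfrac34,1],\qquad W(\theta)=\tfrac14{\rm sinc}^2(\theta/8).$$

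The upper bound shows that $S$ has uniformly bounded mass on unit intervals. The lower bound at $\theta_0=0$ combines with $W\le M/(1+\theta^2)$. Together they give $1/M\le P_1\le M$, uniformly in $d$.

*The peaks.* Let $\varepsilon=p/q$ be rational. For $|\theta-2\pi q|\le d^2$, both $1-\phi^2$ and $|1-\phi e^{i\theta}|$ are of order $d^2$. Hence $S\ge d^{-2}/M$ on this interval, and $P_2\ge d^{-2}/M$ diverges as $d\to0$.

*The valleys.* Let $\varepsilon$ be a quadratic irrational, so that ${\rm dist}(q\varepsilon,\mathbb Z)\ge1/(M|q|)$ for nonzero integers $q$. Apply this to the integer nearest to $\theta/\pi$. For $|\theta|\ge2$ we find

$$|1-\phi e^{i\theta}|\ge1-|\cos\theta\cos\varepsilon\theta|\ge\frac{{\rm dist}(\theta,\pi\mathbb Z)^2+{\rm dist}(\varepsilon\theta,\pi\mathbb Z)^2}{M}\ge\frac1{M\theta^2}.$$

Thus $S\le2/|1-\phi e^{i\theta}|\le M\theta^2$ in this range. For $|\theta|\le2$, $S$ is bounded, because $1-\phi^2\le M\theta^2$ and $|1-\phi e^{i\theta}|\ge|\sin\theta|$. Consequently $P_2\le MP_1\le M$, uniformly in $d$.

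It remains to interlace $K$ rationals with $K+1$ quadratic irrationals in $(0,1/2)$ and take $d$ small. ∎

These peaks originate in the input. At rational $\varepsilon$ each train stays close to a time lattice for a long time, and the neuron transmits that regularity.

## IV. Bistable and repetitive firing regimes

In the bistable regime the rest state is still linearly stable. Result 3, and Result 2(a) wherever (F) holds, therefore remain valid for $\tau_c^L$.

We now consider a firing neuron, in either regime. We assume an exponentially stable cycle of period $1/\nu_c$ that crosses the detection threshold transversally. We also assume that its phase response curve to voltage kicks,

$$Z(t)=\sum_lZ_le^{2\pi il\nu_ct},$$

is not constant. For the HH cycle it is known numerically to take both signs [15].

Start the neuron at an upward threshold crossing on the cycle. Let $t_j$ be the first crossing in a fixed small window around $j/\nu_c$, or the end of the window if there is none. We measure the irregularity of the spike times by

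$$D(\varepsilon)=\lim_{j\to\infty}\lim_{\eta\to0}\frac{\nu_c\,{\rm Var}\,t_j}{\eta^2\nu_0\,j}.$$

Resonances are now minima of $D$.

**Result 4.** *For uniform intervals and $\nu_0=\nu_c/q$, with $q$ a sufficiently large integer, at least $q/M$ resonances coexist. The constant $M$ depends only on the cycle.*

On a finite time interval, Gronwall's inequality and (8) allow us to linearize around the cycle, with an error bounded as in (7). The empirical processes that form $B$ are asymptotically equicontinuous, and transversality gives $|t_j-j/\nu_c|\le M\eta\zeta$, with $\zeta$ taken at the end of the window.

By Floquet theory, up to an error that vanishes in $L^2$,

$$\frac{t_j-j/\nu_c}{\eta}=-\int_0^{j/\nu_c}\left[Z(t)+O\!\left(e^{-(j/\nu_c-t)/M}\right)\right]dB(t),$$

with a deterministic integrand. Since $S$ is bounded and continuous, the transient term has bounded variance. Fejér's theorem then gives the known phase-diffusion formula [16]

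$$D=\sum_l|Z_l|^2S\big|_{\omega=2\pi l\nu_c}.$$

Put $v=2\pi q\varepsilon$. By (2), $S=\varepsilon^2/3$ for $l=0$, and $S=(1+{\rm sinc}\,lv)/(1-{\rm sinc}\,lv)$ otherwise. For $v\ge2$ we obtain

$$D=\sum_{l\ne0}|Z_l|^2+\frac{Z_0^2v^2}{12\pi^2q^2}+\frac{4\Gamma(v)}v+O(v^{-2}),\qquad\Gamma(v)=\sum_{l\ge1}|Z_l|^2\frac{\sin lv}{l}.$$

The function $\Gamma$ is odd, $2\pi$-periodic and not identically zero. Choose $v_0$ with $\Gamma(v_0)<0$. The points of $2\pi\mathbb Z+v_0$ and $2\pi\mathbb Z-v_0$ interlace.

Between neighboring points, the term $4\Gamma/v$ changes by at least $1/(Mv)$, with alternating sign. The other terms change by $O(v/q^2+v^{-2})$. The alternation therefore survives for $M\le v\le q/M$, and this range contains a number of periods proportional to $q$. ∎

## V. Summary and Final Remarks

Two coexisting resonances had been observed in the silent HH neuron [4]. We have proved that the same equations support arbitrarily many. For uniform intervals at 5.67 μA/cm², there are at least four at all afferent rates up to 4 Hz, and at least $\ln(\gamma/\nu_0)$ at sufficiently low rates. For bimodal intervals, both their number and their contrast are unbounded at every rate. The spike times of a firing neuron can also have arbitrarily many optimal noise levels.

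The limit (4) depends on $\varepsilon$ but not on $N$, whereas $\sigma\propto\varepsilon\sqrt N$. For separate afferent trains, the mean and variance of the input therefore do not determine the coherence, contrary to the suggestion in Ref. [4] and in line with Ref. [10].

The results hold for sufficiently small kicks. We have not estimated how small, and we make no claim for the value $\Delta V=0.5$ mV used in Ref. [4]. The resonances established in the silent regime are subthreshold. The spike resonance seen there at strong noise remains a numerical finding. Global attraction of the rest state is assumed for the stationary $\tau_c$, while the finite-record form of Result 2(b) needs no such assumption.

## References

[1] A. S. Pikovsky and J. Kurths, Phys. Rev. Lett. **78**, 775 (1997); B. Lindner, J. García-Ojalvo, A. Neiman and L. Schimansky-Geier, Phys. Rep. **392**, 321 (2004).

[2] A. L. Hodgkin and A. F. Huxley, J. Physiol. **117**, 500 (1952).

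[3] S. G. Lee, A. Neiman and S. Kim, Phys. Rev. E **57**, 3292 (1998).

[4] S. Luccioli, T. Kreuz and A. Torcini, arXiv:cond-mat/0512341; see also A. Torcini, S. Luccioli and T. Kreuz, arXiv:cond-mat/0608552.

[5] G. C. Sethia, J. Kurths and A. Sen, arXiv:nlin/0604019.

[6] R. Dodla and C. J. Wilson, Phys. Rev. E **82**, 021105 (2010).

[7] Y. Horikawa, Phys. Rev. E **64**, 031905 (2001); L. Guan, H. Gu and Y. Jia, Nonlinear Dyn. **100**, 3645 (2020).

[8] T. Kreuz, S. Luccioli and A. Torcini, Phys. Rev. Lett. **97**, 238101 (2006); Q. Wang, H. Zhang, M. Perc and G. Chen, arXiv:1202.3539.

[9] J. M. G. Vilar and J. M. Rubí, Phys. Rev. Lett. **78**, 2882 (1997).

[10] B. Lindner, Phys. Rev. E **73**, 022901 (2006); H. Câteau and A. D. Reyes, Phys. Rev. Lett. **96**, 058101 (2006); M. Deger, M. Helias, C. Boucsein and S. Rotter, J. Comput. Neurosci. **32**, 443 (2012).

[11] J. Rinzel and R. Miller, Math. Biosci. **49**, 27 (1980).

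[12] P. Massart, Ann. Probab. **18**, 1269 (1990).

[13] S. Asmussen, *Applied Probability and Queues*, 2nd ed. (Springer, 2003), Chap. VII.

[14] R. C. Bradley, Probab. Surveys **2**, 107 (2005), Eq. (1.13) and Sec. 5.

[15] D. Hansel, G. Mato and C. Meunier, Europhys. Lett. **23**, 367 (1993).

[16] H. Nakao, J. Teramae, D. S. Goldobin and Y. Kuramoto, arXiv:1005.4765; D. S. Goldobin *et al.*, arXiv:0912.0601.
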